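# Factor models and variable selection with factors of arbitrary strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a linear regression in which the response depends on a few of $p$ predictors and on latent factors that drive the predictors. Existing error bounds for this augmented model need the factors to be strong. We give finite sample inequalities with no lower bound on the factor eigenvalues and no eigenvalue gaps, for a number of factors that is unknown and may grow. The estimator is a square-root Lasso, applied after filtering the data with a shifted inverse of the Gram matrix. For factors of strength $\theta$ with coefficient vector $\alpha$, it estimates the sparse coefficients as if there were no factors and the noise variance were $\sigma^2+\|\alpha\|^2\min\{1,\,1/\theta+p/(n\theta^2)\}$. Lower bounds show that, for $p\ge n$ and spread-out loadings, the resulting rates of estimation and prediction are minimax for every $\theta>0$. The restriction on the number of factors under which this holds cannot be relaxed by more than a factor $\sqrt{\log p}$.

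## 1. Introduction

This paper concerns the high-dimensional regression model
$$
Y_i=\alpha^T\xi_i+\beta^TX_i+\varepsilon_i,\qquad X_i=\mathbf B\xi_i+Z_i,\qquad i=1,\dots,n,\tag{1.1}
$$
which Kneip and Sarda (2011) called the *augmented model*. Only the i.i.d. pairs $(Y_i,X_i)\in\mathbb R\times\mathbb R^p$ are observed. The vector $\xi_i\in\mathbb R^K$ contains standardized common factors, $Z_i$ is the specific variation of the predictors, and $\operatorname{Var}(\varepsilon_i)=\sigma^2$. At most $S$ entries of $\beta$ are nonzero. The strength of the factors is measured by the nonzero eigenvalues $\theta_1\ge\dots\ge\theta_K$ of $\boldsymbol\Gamma=\mathbf B\mathbf B^T$.

Two strategies for estimating $\beta$ have been developed. The first estimates the factors by principal components and adds them to the regression.

- Kneip and Sarda (2011) require a lower bound $v\gtrsim\sqrt{\log p/n}$ on the leading eigenvalues of $\boldsymbol\Gamma/p$ and on the gaps between them. Their main result, Theorem 4, bounds $\|\hat\beta-\beta\|_1$ by a multiple of
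$$
(K+S)\big(\sigma+\|\alpha\|_1v^{-3/2}\big)\sqrt{\log p/n}\tag{1.2}
$$
and gives a corresponding bound for the in-sample prediction error.
- Fan, Lou and Yu (2024), building on Fan, Ke and Wang (2020), treat correlated specific components, heavy-tailed errors and testing. They assume pervasive factors, $\theta_1\asymp\theta_K\asymp p$.

The second strategy regards $\xi_i$ as a hidden confounder and shrinks the large singular values of the design. It goes back to the lava estimator of Chernozhukov, Hansen and Liao (2017).

- Ćevid, Bühlmann and Meinshausen (2020) obtain the usual Lasso rate when $\theta_K\gtrsim p$. For factors of equal strength $\theta\ge1$ and $\|\alpha\|\asymp\sigma$, their general bound gives this rate when $\theta\gtrsim p/(S\log p)$. Guo, Ćevid and Bühlmann (2022) add confidence intervals.
- Wang and Shah (2025) allow nonlinear links and weaker confounding, with bounded $K$ and $\theta_K\gtrsim\max\{p(\log p/n)^{1/6},p^{5/6}\}$. Their out-of-sample prediction bound is $S^2\log p/n+p\log p/(n\theta_K)+p^2/(n\theta_K^2)$.

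These results leave open what happens for weaker factors, and what the optimal dependence on factor strength is. We answer both questions. Put
$$
\phi(\theta)=\min\Big\{1,\ \frac1\theta+\frac{p}{n\theta^2}\Big\}.\tag{1.3}
$$
Suppose for the moment that $p\ge n$, that all factors have strength $\theta$ and spread-out loadings, and that $K\lesssim\sqrt{p/n}\,\log(ep/S)$. Then, for every $\theta>0$, the minimax rates are
$$
\big(\sigma^2+\|\alpha\|^2\phi(\theta)\big)\frac{S\log(ep/S)}{n}
\qquad\text{and}\qquad
\|\alpha\|^2\phi(\theta)+\sigma^2\,\frac{K+S\log(ep/S)}{n}
$$
for $\|\hat\beta-\beta\|_2^2$ and for out-of-sample prediction, respectively. Corollary 1 gives the precise conditions. In particular, when $\|\alpha\|\lesssim\sigma$ the vector $\beta$ can be estimated at the usual Lasso rate whatever the strength of the factors. This includes $\theta<\sqrt{p/n}$, where principal components do not recover them.

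One convex procedure attains these rates without knowing $K$, $\theta$, $\alpha$ or $\sigma$. Our main upper bound, Theorem 3, also covers $p<n$, factors of unequal strength and correlated specific components.

Several ingredients come from earlier work. Subtracting a constant from the empirical eigenvalues was proposed for principal component regression by Dicker and Foster (2013) and Zhao (2026), and is related to negative ridge penalties (Kobak, Lomond and Sanchez, 2020; Tsigler and Bartlett, 2023). The two terms of $\phi$ are familiar from singular subspace estimation (Cai and Zhang, 2018) and from classification in factor models (Bing and Wegkamp, 2023). Prediction in the case $\beta=0$ was studied by Bing et al. (2021).

The square-root Lasso is due to Belloni, Chernozhukov and Wang (2011). The factor $\log(ep/S)$ is that of Raskutti, Wainwright and Yu (2011) and Bellec, Lecué and Tsybakov (2018). Leave-one-predictor-out arguments were used, for example, by El Karoui et al. (2013). The new steps here are a gap-free bound on the Lasso score in which the factors enter only through a product of two errors, and lower bounds showing that $\phi$ governs the estimation of $\beta$.

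Section 2 states the assumptions, and Section 3 defines the estimator. Section 4 analyzes the filter, and Section 5 contains the main theorem. Lower bounds follow in Section 6. Proofs are collected in the Appendix.

## 2. The setup

We write $\|\cdot\|$ for the Euclidean norm and the operator norm, and $\|\cdot\|_{\psi_2}$ for the sub-Gaussian norm. After a rotation of $\xi_i$ we have $\mathbf B=(\sqrt{\theta_1}\psi_1,\dots,\sqrt{\theta_K}\psi_K)$ with orthonormal $\psi_r\in\mathbb R^p$. Let $B_j\in\mathbb R^K$ be the $j$th row of $\mathbf B$. Throughout, $\sigma>0$, $1\le S\le p$, and $D\ge1$ is a fixed constant.

**(A.1)** $Z_i=\mathbf LE_i$, where the triples $(\xi_i,E_i,\varepsilon_i)$ are i.i.d. with independent, centered components. The factors satisfy $\mathbb E\xi_i\xi_i^T=\mathbf I$ and $\|\xi_i\|_{\psi_2}\le D$. The entries of $E_i\in\mathbb R^p$ are independent with unit variance and $\|E_{ij}\|_{\psi_2}\le D$. Moreover $\|\varepsilon_i\|_{\psi_2}\le D\sigma$.

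**(A.2)** The absolute row sums and column sums of the $p\times p$ matrix $\mathbf L$ are at most $D$, and its smallest singular value is at least $1/D$.

Thus $\|\mathbf L\|\le D$. The unknown covariance matrix $\boldsymbol\Psi=\mathbf L\mathbf L^T$ of $Z_i$ need not be diagonal.

For $a\in\mathbb R^K$ define $\omega(a)^2=\sum_r\phi(\theta_r)a_r^2$, and set
$$
\omega=\omega(\alpha),\qquad \omega_*=\max_{j\le p}\omega(B_j),\qquad \tau^2=\sigma^2+\omega^2.\tag{2.1}
$$
Further, let
$$
\theta_0=1+\sqrt{p/n},\qquad \gamma_0=n\theta_0,\qquad k=\#\{r:\theta_r>\theta_0\}.
$$
We call the first $k$ factors *strong* and the others *weak*. The case $k=0$ is allowed. We split $a=(a',a'')$ and $\mathbf B=(\mathbf B',\mathbf B'')$ accordingly, and write $\mathbf B'=\mathbf U\boldsymbol\Theta^{1/2}$ with $\boldsymbol\Theta=\operatorname{diag}(\theta_1,\dots,\theta_k)$.

We have $3/4\le\phi(\theta)\le1$ for $\theta\le\theta_0$, and $\phi(\theta)\le1/\theta+\theta_0^2/\theta^2\le3\phi(\theta)$ for $\theta>\theta_0$. Hence
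$$
\omega(a)^2\le\|\boldsymbol\Theta^{-1/2}a'\|^2+\theta_0^2\|\boldsymbol\Theta^{-1}a'\|^2+\|a''\|^2\le3\,\omega(a)^2.\tag{2.2}
$$

Fix $\delta\in(0,1/2]$ and put $\ell=\log\{2p/(S\delta)\}$. The remaining assumptions involve a small constant $c_0$.

**(A.3)** $k\le c_0n$ and $\sum_{r>k}\theta_r\le D\gamma_0$.

**(A.4)** $S(\ell/n+\omega_*^2)\le c_0$.

The second part of (A.3) holds automatically if $K\le n$. Assumption (A.4) implies $\log(ep)\le c_0n$. No lower bound on an eigenvalue or on a gap is imposed.

The estimator has a tuning constant $A$. We adopt the following convention. The letter $M$ denotes constants that depend only on $D$. We fix any $A\ge A_0$, where $A_0$ is sufficiently large in terms of $D$. The letters $C$ and $c$, with or without subscripts, denote positive constants that depend only on $D$ and $A$. The constant $c_0$ is chosen last and sufficiently small.

Let $\mathbf X,\mathbf Z,\mathbf E$ and $\boldsymbol\Xi=(\boldsymbol\Xi',\boldsymbol\Xi'')$ be the matrices with rows $X_i^T,Z_i^T,E_i^T$ and $\xi_i^T$. Let $Y,\varepsilon\in\mathbb R^n$ collect the responses and errors. Define
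$$
\mathbf R=\boldsymbol\Xi''\mathbf B''^T,\qquad \mathbf T=\mathbf X\mathbf U=\boldsymbol\Xi'\boldsymbol\Theta^{1/2}+\mathbf Z\mathbf U,\qquad \mathbf V=\mathbf X(\mathbf I-\mathbf U\mathbf U^T),
$$
so that $\mathbf X\mathbf X^T=\mathbf T\mathbf T^T+\mathbf V\mathbf V^T$. Finally, put
$$
\eta=\boldsymbol\Xi''\alpha''+\varepsilon,\qquad \sigma_\eta^2=\|\alpha''\|^2+\sigma^2,\qquad \mathcal K=\{v\in\mathbb R^p:\|v\|_1\le5\sqrt S\|v\|\}.
$$

**Proposition 1.** *Under (A.1)–(A.4) there is an event $\mathcal E$, of probability at least $1-e^{-cn}$, on which*
$$
\max_l\|\mathbf E_{\cdot l}\|\le M\sqrt n,\qquad \|\boldsymbol\Xi''a''\|\le M\sqrt n\,\|a''\|\ \text{ for }a\in\{\alpha,B_1,\dots,B_p\},\tag{2.3}
$$
$$
\|\mathbf R\|+\|\mathbf Z\mathbf B''\|\le M\sqrt{\gamma_0},\qquad \|\mathbf V\mathbf V^T-\operatorname{tr}(\boldsymbol\Psi)\mathbf I\|\le M\gamma_0,\tag{2.4}
$$
*and, for all $a,h\in\mathbb R^k$, $v\in\mathcal K$ and $e\in\mathbb R$, not all zero,*
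$$
\frac{\sqrt n}{M}\le\frac{\|\boldsymbol\Xi'a+\mathbf Z(\mathbf Uh+v)+e\eta\|}{\|a\|+\|h\|+\|v\|+|e|\sigma_\eta}\le M\sqrt n.\tag{2.5}
$$

## 3. The augmented model

### 3.1. Identifiability

If eigenvalues coincide, $\alpha$ is determined only up to a rotation. We therefore take as targets $\beta$ and the regression function $m_i=\alpha^T\xi_i+\beta^TX_i$.

Some condition on the loadings is needed for $\beta$. The best linear predictor of $Y_i$ has coefficient vector $\beta+(\boldsymbol\Gamma+\boldsymbol\Psi)^{-1}\mathbf B\alpha$, and the second summand can be sparse if $\mathbf B$ is. In our results this condition is expressed through $\omega_*$. Since $\theta\phi(\theta)\le\theta_0$ for all $\theta>0$,
$$
\omega_*^2\le\theta_0\max_j\sum_{r\le K}\psi_{rj}^2.\tag{3.1}
$$
Thus $\omega_*$ is small whenever the eigenvectors are spread out, whatever the eigenvalues are. It is also small for bounded loadings and large eigenvalues, since $\omega_*^2\le\phi(\theta_K)\max_j\Gamma_{jj}$.

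### 3.2. Estimation

Let $\gamma=A\gamma_0$, and let $\hat\mu$ be the smallest eigenvalue of the $n\times n$ matrix $\mathbf X\mathbf X^T$. Define
$$
\hat t=\gamma\big(\lfloor\hat\mu/\gamma\rfloor-2\big),\qquad \mathbf G=\mathbf X\mathbf X^T-\hat t\,\mathbf I,\qquad \mathbf Q=\gamma\mathbf G^{-1}.\tag{3.2}
$$
By construction $\mathbf G\succeq2\gamma\mathbf I$, so $0\prec\mathbf Q\preceq\mathbf I$. The estimator of $\beta$ is any minimizer
$$
\hat\beta\in\operatorname*{arg\,min}_{b\in\mathbb R^p}\ \frac1{\sqrt n}\|\mathbf Q(Y-\mathbf Xb)\|+\rho\|b\|_1.\tag{3.3}
$$

The lava transformation is proportional to $(\mathbf X\mathbf X^T+\lambda\mathbf I)^{-1/2}$ with $\lambda>0$. The filter $\mathbf Q$ differs from it in the exponent and, when $p\gg n$, in the sign of the shift. In that case the bulk of the spectrum of $\mathbf X\mathbf X^T$ lies at a height of order $p$ but has width only of order $\sqrt{np}$. After the shift, a factor is damped as soon as $n\theta_r$ exceeds this width.

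For prediction, let $\hat{\boldsymbol\Pi}$ be the orthogonal projection onto the eigenvectors of $\mathbf G$ with eigenvalue larger than $4\gamma$, and let $\hat r=Y-\mathbf X\hat\beta$. The fitted values and the predictor at a new point $x$ are
$$
\hat m=\mathbf X\hat\beta+\hat{\boldsymbol\Pi}\hat r,\qquad \hat m(x)=x^T(\hat\beta+\hat b),\quad\text{where }\ \hat b=\mathbf X^T\mathbf G^{-1}\hat{\boldsymbol\Pi}\hat r.\tag{3.4}
$$
With $m=(m_1,\dots,m_n)^T$ and an independent observation $n+1$, their losses are
$$
\mathcal L_{\rm in}=\frac1n\|\hat m-m\|^2,\qquad \mathcal L_{\rm out}=\mathbb E\big[(\hat m(X_{n+1})-m_{n+1})^2\,\big|\,\mathbf X,Y\big].
$$

## 4. High-dimensional factor analysis: Properties of the filter

The first result describes what remains of the factors after filtering. It replaces the perturbation bounds for individual eigenvectors on which the principal component approach relies.

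**Theorem 1.** *Assume (A.1)–(A.4). On $\mathcal E$, the matrix $\mathbf H=\mathbf V\mathbf V^T-\hat t\,\mathbf I$ satisfies $\gamma\mathbf I\preceq\mathbf H\preceq4\gamma\mathbf I$, and $\operatorname{rank}\hat{\boldsymbol\Pi}\le k$. Moreover, for $a\in\{\alpha,B_1,\dots,B_p\}$,*
$$
\|\mathbf Q\boldsymbol\Xi a\|\le C\sqrt n\,\omega(a),\qquad \|\mathbf Q^{1/2}\boldsymbol\Xi a\|\le C\sqrt\gamma\,\omega(a),\tag{4.1}
$$
*and*
$$
c\,\tau\le n^{-1/2}\|\mathbf Q(\boldsymbol\Xi\alpha+\varepsilon)\|\le C\tau.\tag{4.2}
$$

The residual $\mathbf Q\boldsymbol\Xi\alpha$ need not be small, and it depends on the design. Bounding its inner products with the filtered predictors by the Cauchy–Schwarz inequality would give only the order $\omega$. The next theorem shows that it behaves like independent noise, up to the product $\omega\omega_*$. We use the norm
$$
\|x\|_{(S)}=\max_{|J|=S}\Big(\frac1S\sum_{j\in J}x_j^2\Big)^{1/2},\qquad x\in\mathbb R^p.
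$$

**Theorem 2.** *Assume (A.1)–(A.4). On a subevent of $\mathcal E$ of probability at least $1-5\delta-e^{-cn}$,*
$$
\Big\|\frac1n\mathbf X^T\mathbf Q^2(\boldsymbol\Xi\alpha+\varepsilon)\Big\|_{(S)}\le C\Big(\tau\sqrt{\ell/n}+\omega\omega_*\Big).\tag{4.3}
$$

## 5. Theoretical properties of the estimator

The filtered design satisfies a restricted eigenvalue condition in the sense of Bickel, Ritov and Tsybakov (2009), with a constant that does not depend on $\theta_1,\dots,\theta_K$.

**Proposition 2.** *Assume (A.1)–(A.4). On $\mathcal E$ we have $\|\mathbf Q\mathbf Xv\|\ge c\sqrt n\,\|v\|$ for all $v\in\mathcal K$.*

We can now state the main result.

**Theorem 3.** *Assume (A.1)–(A.4), and let the penalty satisfy*
$$
C_1\Big(\sqrt{\frac\ell n}+\frac{\omega\omega_*}{\tau}\Big)\le\rho\le\frac{c_1}{\sqrt S},\tag{5.1}
$$
*where $C_1$ is sufficiently large and $c_1$ is sufficiently small. Then, with probability at least $1-6\delta-e^{-cn}$,*
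$$
\|\hat\beta-\beta\|_q\le CS^{1/q}\rho\,\tau\qquad\text{for all }1\le q\le2,\tag{5.2}
$$
$$
\mathcal L_{\rm in}+\mathcal L_{\rm out}\le C\Big\{\omega^2+\sigma^2\Big(\frac kn+S\rho^2\Big)\Big\}.\tag{5.3}
$$

Since $\omega\le\tau$, the interval (5.1) is nonempty by (A.4). At its lower end the bounds become
$$
\|\hat\beta-\beta\|_q\le CS^{1/q}\Big(\tau\sqrt{\frac\ell n}+\omega\omega_*\Big),\qquad
\mathcal L_{\rm in}+\mathcal L_{\rm out}\le C\Big(\omega^2+\sigma^2\frac{k+S\ell}{n}\Big).\tag{5.4}
$$

**Remark 1.** Suppose that $\omega_*^2\lesssim\log p/n$ and that $S\log p/n$ is small. Taking $\delta=1/p$, we may use $\rho=C\sqrt{\log p/n}$, which does not involve $K$, $S$, $\theta_r$, $\alpha$ or $\sigma$. By (3.1), the condition on $\omega_*$ holds for *all* values of $\theta_1,\dots,\theta_K$ if $p\ge n$, $\max_j\sum_r\psi_{rj}^2\lesssim K/p$ and $K\lesssim\sqrt{p/n}\log p$.

For example, take $p=n^3$, one factor with flat loadings and $\theta=\sqrt p$, and let $S$, $\|\alpha\|$ and $\sigma$ be of order one. Then $\phi(\theta)\asymp1/n$, and all the squared errors are $O(\log p/n)$. This case is outside the scope of the results for (1.1) quoted in Section 1.

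**Remark 2.** Consider the setting of Kneip and Sarda (2011) with an exact $K$-factor model, so that $\Gamma_{jj}\lesssim1$, $\theta_K\ge pv$ and $1/p\lesssim\sqrt{\log p/n}\lesssim v\le1$. Then $\phi(\theta_r)\lesssim1/(pv)$, and (5.4) with $\delta=1/p$ gives
$$
\|\hat\beta-\beta\|_1\lesssim S\Big\{\sigma\sqrt{\frac{\log p}n}+\|\alpha\|\Big(\sqrt{\frac{\log p}{npv}}+\frac1{pv}\Big)\Big\},\qquad
\mathcal L_{\rm in}\lesssim\frac{\|\alpha\|^2}{pv}+\sigma^2\frac{K+S\log p}{n}.
$$
Both bounds are at most of the order of theirs. The factor $v^{-3/2}$ in (1.2) has disappeared, and so has the gap condition. Their restricted eigenvalue bound requires $(K+S)K^2\sqrt{\log p/n}\lesssim v$, whereas (A.3) and (A.4) only require $K/n$, $S\log p/n$ and $S/(pv)$ to be small.

Under their gap condition, $\alpha$ can be estimated as well. Let $\hat{\boldsymbol\Xi}$ contain their principal component scores, so that $\hat{\boldsymbol\Xi}^T\hat{\boldsymbol\Xi}=n\mathbf I$, and put $\hat\alpha=\hat{\boldsymbol\Xi}^T\hat r/n$. Then
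$$
\hat\alpha-\alpha=n^{-1}\hat{\boldsymbol\Xi}^T\{\varepsilon+(\boldsymbol\Xi-\hat{\boldsymbol\Xi})\alpha\}-n^{-1}\hat{\boldsymbol\Xi}^T\mathbf X(\hat\beta-\beta).
$$
The first term does not involve $\hat\beta$ and is bounded in the proof of their Theorem 4. The second has norm at most $\|\hat\beta-\beta\|_1\max_j\|\mathbf X_{\cdot j}\|/\sqrt n$, so it inherits (5.2).

**Remark 3.** Our assumptions are not weaker in every respect. The independence and tail conditions in (A.1) are stronger than the moment and covariance conditions of Kneip and Sarda (2011). They are also stronger than the sub-Gaussian vector conditions of Fan, Lou and Yu (2024) and Wang and Shah (2025). In addition, (A.3) and (A.4) limit the total variance of the weak factors. The Gaussian case, in which the rates are shown below to be optimal, is covered.

## 6. Lower bounds

Let $\mathcal C=\mathcal C(K,\theta,\alpha_0,\sigma,S)$ be the class of models (1.1) in which $\xi_i$, $Z_i$ and $\varepsilon_i$ are independent and Gaussian, $\boldsymbol\Psi=\mathbf I$, $\beta$ has at most $S$ nonzero entries, and
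$$
\mathbf B^T\mathbf B=\theta\mathbf I_K,\qquad \max_j\Gamma_{jj}\le8K\theta/p,\qquad \|\alpha\|\le\alpha_0.
$$
Put $\bar\omega^2=\alpha_0^2\phi(\theta)$, $\bar\tau^2=\sigma^2+\bar\omega^2$ and $\bar\ell=\log(ep/S)$. In this section constants are absolute. The infima extend over all estimators or predictors, which may use the parameters of the class.

**Theorem 4.** *Let $1\le K\le p/4$ and $S\le c_2p$, with $c_2$ sufficiently small. For all $n\ge1$, $\theta>0$ and $1\le q\le2$,*
$$
\inf_{\hat\beta}\sup_{\mathcal C}\ \mathbb P\Big(\|\hat\beta-\beta\|_q\ge cS^{1/q}\,\bar\tau\sqrt{\bar\ell/n}\Big)\ge\frac12,\tag{6.1}
$$
$$
\inf_{\hat m}\sup_{\mathcal C}\ \mathbb P\Big(\mathcal L_{\rm out}\ge c\Big\{\bar\omega^2+\min\Big(\alpha_0^2,\frac{\sigma^2K}n\Big)+\frac{\sigma^2S\bar\ell}{n}\Big\}\Big)\ge\frac18.\tag{6.2}
$$

Together with Theorem 3 this determines the minimax rates.

**Corollary 1.** *Let $p\ge n$, $S\bar\ell\le c_3n$ and $1\le K\le\min\{c_3n,\sqrt{p/n}\,\bar\ell\}$, with $c_3$ sufficiently small. Take $\rho=C_3\sqrt{\bar\ell/n}$ with a sufficiently large constant $C_3$. For every $\theta>0$ and every model in $\mathcal C$, with probability at least $0.9$,*
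$$
\|\hat\beta-\beta\|_q\le CS^{1/q}\,\bar\tau\sqrt{\bar\ell/n}\quad(1\le q\le2),\qquad
\mathcal L_{\rm out}\le C\Big(\bar\omega^2+\sigma^2\frac{K+S\bar\ell}{n}\Big).
$$
*The first rate is minimax over $\mathcal C$. The second is minimax if $\alpha_0^2\ge\sigma^2K/n$.*

The restriction on $K$ serves to make the product $\omega\omega_*$ negligible. Our last result shows that a restriction of this kind is necessary.

**Proposition 3.** *For $1\le K\le p/4$ and all $n,S\ge1$ and $\theta>0$,*
$$
\inf_{\hat\beta}\sup_{\mathcal C}\ \mathbb P\Big(\|\hat\beta-\beta\|\ge c\,\alpha_0\min\Big\{1,\sqrt{\frac{K\theta}p},\frac{\sqrt p}{n\theta}\Big\}\Big)\ge\frac14.
$$

Take $S=1$, $\sigma\le\alpha_0$, $\sqrt{p/n}\le K\le n/4\le p/4$ and $\theta=(p^2/(Kn^2))^{1/3}$. Then $\phi(\theta)=1$, and the lower bound is of order
$$
\alpha_0\sqrt{K\theta/p}=\alpha_0\,n^{-1/2}\big(K\sqrt{n/p}\big)^{1/3}.
$$
This is the order of the term $\omega\omega_*$ in (5.4), which therefore cannot be omitted. It is of larger order than $\bar\tau\sqrt{\log p/n}$ once $K\gg\sqrt{p/n}\,(\log p)^{3/2}$. Hence the bound $K\le\sqrt{p/n}\,\bar\ell$ in Corollary 1 cannot be relaxed by more than a factor of order $\sqrt{\log p}$. We do not determine the minimax rate for all $\theta$ beyond this range of $K$.

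## Appendix

We use two concentration inequalities. The first is the matrix deviation inequality of Liaw et al. (2017). Let $\mathbf N$ have $n$ independent isotropic rows with sub-Gaussian norm at most $M$, let $\mathcal T$ be a bounded set, and let $g$ be standard Gaussian. With probability at least $1-2e^{-x^2}$,
$$
\sup_{y\in\mathcal T}\big|\|\mathbf Ny\|-\sqrt n\|y\|\big|\le M\Big(\mathbb E\sup_{y\in\mathcal T}g^Ty+x\sup_{y\in\mathcal T}\|y\|\Big).\tag{P.1}
$$
Taking for $\mathcal T$ the image of the unit ball under a fixed matrix $\mathbf O$ gives, with probability at least $1-2e^{-n}$,
$$
\|\mathbf N\mathbf O\|\le M(\sqrt n\|\mathbf O\|+\|\mathbf O\|_F).\tag{P.2}
$$
The second is the Hanson–Wright inequality (Rudelson and Vershynin, 2013). If $z$ has independent centered entries with unit variance and sub-Gaussian norm at most $M$, then with probability at least $1-2e^{-x}$,
$$
|z^T\mathbf Oz-\operatorname{tr}\mathbf O|\le M(\sqrt x\|\mathbf O\|_F+x\|\mathbf O\|).\tag{P.3}
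$$

The norm $\|\cdot\|_{(S)}$ is monotone in the absolute values of the coordinates and is bounded by $\|\cdot\|_\infty$. It has three further properties.

**(N1)** $|x^Tv|\le\|x\|_{(S)}(\|v\|_1+\sqrt S\|v\|)$. Indeed, apply the Cauchy–Schwarz inequality to the $S$ largest coordinates of $x$. The other coordinates are at most $\|x\|_{(S)}$ in absolute value.

**(N2)** If the absolute row and column sums of $\mathbf O$ are at most $\kappa$, then $\|\mathbf Ox\|_{(S)}\le\kappa\|x\|_{(S)}$. Indeed, for $|J|=S$ we have $\sum_{j\in J}(\mathbf Ox)_j^2\le\kappa\sum_lw_lx_l^2$ with $w_l=\sum_{j\in J}|O_{jl}|$. These weights satisfy $w_l\le\kappa$ and $\sum_lw_l\le\kappa S$.

**(N3)** If $g_1,\dots,g_p$ are possibly dependent and $\mathbb E\exp(g_j^2/M^2)\le2$ for all $j$, then $\mathbb E\|g\|_{(S)}\le M\sqrt\ell$ and $\mathbb P(\|g\|_{(S)}>M\sqrt\ell)\le\delta$. Indeed, convexity gives $\exp(\|g\|_{(S)}^2/M^2)\le S^{-1}\sum_j\exp(g_j^2/M^2)$, whose mean is at most $2p/S$. Now use the inequalities of Jensen and Markov.

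**Proof of Proposition 1.** The bounds (2.3) are $2p+1$ instances of (P.2). Since $n\|\mathbf B''\|^2\le\gamma_0$ and $\|\mathbf B''\|_F^2\le D\gamma_0$, (P.2) also gives the first part of (2.4). It further gives $\|\mathbf Z\mathbf U\|\le M\sqrt n$ and, conditionally on $\mathbf R$, $\|\mathbf Z\mathbf R^T\|\le M\sqrt n\|\mathbf R\|\le M\gamma_0$.

For a unit vector $y\in\mathbb R^n$, apply (P.3) with $z=\mathbf E^Ty$, $\mathbf O=\mathbf L^T\mathbf L$ and $x=4n$. A union bound over a $1/4$-net of at most $9^n$ points gives $\|\mathbf Z\mathbf Z^T-\operatorname{tr}(\boldsymbol\Psi)\mathbf I\|\le M\gamma_0$ with probability at least $1-2e^{-n}$. Because $\mathbf R\mathbf U=0$,
$$
\mathbf V\mathbf V^T=\mathbf Z\mathbf Z^T-\mathbf Z\mathbf U\mathbf U^T\mathbf Z^T+\mathbf R\mathbf Z^T+\mathbf Z\mathbf R^T+\mathbf R\mathbf R^T,
$$
and the second part of (2.4) follows.

We turn to (2.5). The $j$th row of $\mathbf U$ is $\boldsymbol\Theta^{-1/2}B_j'$. For $v\in\mathcal K$, (2.2) and (A.4) therefore give
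$$
\|\mathbf U^Tv\|+\|\mathbf B''^Tv\|\le2\sqrt3\,\omega_*\|v\|_1\le10\sqrt{3c_0}\,\|v\|\le\|v\|/2.\tag{P.4}
$$
In particular, $\|\mathbf Uh+v\|^2\ge(\|h\|^2+\|v\|^2)/2$.

The vectors $(\xi_i',E_i,\eta_i/\sigma_\eta)$ are independent, isotropic and sub-Gaussian. Use them as the rows of $\mathbf N$, and let
$$
\mathcal T=\big\{(a,\mathbf L^T(\mathbf Uh+v),e\sigma_\eta):\ v\in\mathcal K,\ \|a\|+\|h\|+\|v\|+|e|\sigma_\eta=1\big\}.
$$
All elements of $\mathcal T$ have norm between $1/M$ and $M$. By (N1) and (N3),
$$
\mathbb E\sup_{y\in\mathcal T}g^Ty\le M\sqrt{k+1}+6\sqrt S\,\mathbb E\|\mathbf L\tilde g\|_{(S)}\le M(\sqrt{k+1}+\sqrt{S\ell})\le M\sqrt{c_0n},
$$
where $\tilde g$ is standard Gaussian in $\mathbb R^p$. Now (2.5) follows from (P.1), with $x$ a small multiple of $\sqrt n$, and homogeneity. Since $\log(ep)\le c_0n$, the failure probabilities add up to at most $e^{-cn}$. ∎

**Proof of Theorem 1.** For $A_0$ large, (2.4) places all eigenvalues of $\mathbf V\mathbf V^T$ within $\gamma/4$ of $\operatorname{tr}\boldsymbol\Psi$. The matrix $\mathbf T\mathbf T^T$ is positive semidefinite of rank at most $k<n$. Hence also
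$$
|\hat\mu-\operatorname{tr}\boldsymbol\Psi|\le\gamma/4.\tag{P.5}
$$
As $2\gamma\le\hat\mu-\hat t<3\gamma$, we obtain $\gamma\mathbf I\preceq\mathbf H\preceq4\gamma\mathbf I$. Since $\mathbf G=\mathbf T\mathbf T^T+\mathbf H$, at most $k$ eigenvalues of $\mathbf G$ exceed $4\gamma$.

Put $\mathbf F=\mathbf T\boldsymbol\Theta^{-1/2}=\boldsymbol\Xi'+\mathbf Z\mathbf U\boldsymbol\Theta^{-1/2}$. By (2.5) and $\boldsymbol\Theta\succeq\mathbf I$, the singular values of $\mathbf F$ lie between $\sqrt n/M$ and $M\sqrt n$. Thus $\mathbf J=\mathbf F^T\mathbf H^{-1}\mathbf F\succeq\{n/(M\gamma)\}\mathbf I$. From $\mathbf G\mathbf H^{-1}\mathbf F=\mathbf F(\mathbf I+\boldsymbol\Theta\mathbf J)$ we get
$$
\mathbf Q\mathbf F=\gamma\mathbf H^{-1}\mathbf F(\boldsymbol\Theta^{-1}+\mathbf J)^{-1}\boldsymbol\Theta^{-1},
\qquad\text{so}\qquad
\|\mathbf Q\mathbf Fa'\|\le C\sqrt n\,\theta_0\|\boldsymbol\Theta^{-1}a'\|.\tag{P.6}
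$$
Moreover, $\mathbf T\mathbf T^T\preceq\mathbf G$ implies $\|\mathbf Q^{1/2}\mathbf Fa'\|\le\sqrt\gamma\|\boldsymbol\Theta^{-1/2}a'\|$. Now write
$$
\boldsymbol\Xi a=\mathbf Fa'-\mathbf Z\mathbf U\boldsymbol\Theta^{-1/2}a'+\boldsymbol\Xi''a''.
$$
By (2.2), (2.3) and (2.5), the last two terms have norm at most $M\sqrt n\,\omega(a)$. This proves (4.1). The upper bound in (4.2) follows from (4.1) and $\|\varepsilon\|$ being replaced by $\eta$: the same argument gives $\|\mathbf Q\boldsymbol\Xi'\alpha'\|\le C\sqrt n\,\omega$, and (2.5) gives $\|\eta\|\le M\sqrt n\,\sigma_\eta\le M\sqrt n\,\tau$.

For the lower bound, note that every $y\in\mathbb R^n$ satisfies $y=\gamma^{-1}(\mathbf T\mathbf T^T+\mathbf H)\mathbf Qy$. Therefore
$$
\|y-\mathbf Th\|\le4\|\mathbf Qy\|\qquad\text{for }h=\gamma^{-1}\mathbf T^T\mathbf Qy.\tag{P.7}
$$
Take $y=\boldsymbol\Xi'\alpha'+\eta=\boldsymbol\Xi\alpha+\varepsilon$ and put $s=\|\mathbf Qy\|/\sqrt n$. Since
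$$
y-\mathbf Th=\boldsymbol\Xi'(\alpha'-\boldsymbol\Theta^{1/2}h)-\mathbf Z\mathbf Uh+\eta,
$$
(2.5) and (P.7) give $\|\alpha'-\boldsymbol\Theta^{1/2}h\|+\|h\|+\sigma_\eta\le Ms$. In addition,
$$
\theta_0\|\boldsymbol\Theta^{-1/2}h\|=\theta_0\gamma^{-1}\|\mathbf F^T\mathbf Qy\|\le Ms.
$$
Using $\boldsymbol\Theta\succeq\theta_0\mathbf I\succeq\mathbf I$, we conclude that
$$
\|\boldsymbol\Theta^{-1/2}\alpha'\|+\theta_0\|\boldsymbol\Theta^{-1}\alpha'\|\le2\|\alpha'-\boldsymbol\Theta^{1/2}h\|+\|h\|+\theta_0\|\boldsymbol\Theta^{-1/2}h\|\le Ms.
$$
By (2.2), $\tau\le Ms$. ∎

**Proof of Theorem 2.** Put $u=\boldsymbol\Xi\alpha$ and $\mathbf W=\boldsymbol\Xi\mathbf B^T$, so that $\mathbf X=\mathbf W+\mathbf E\mathbf L^T$ and $\mathbf W_{\cdot j}=\boldsymbol\Xi B_j$. On $\mathcal E$, (4.1) and the Cauchy–Schwarz inequality yield
$$
\|\mathbf W^T\mathbf Qu\|_\infty\le C\gamma\,\omega\omega_*,\qquad \|\mathbf W^T\mathbf Q^2u\|_\infty\le Cn\,\omega\omega_*.\tag{P.8}
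$$
We also have $\|\mathbf Z_{\cdot j}\|\le M\sqrt n$ by (2.3) and (A.2). Since $A$ is large and $\omega_*^2\le c_0$ with $c_0$ chosen after $A$, (4.1) gives for all $j$
$$
\|\mathbf Q\mathbf X_{\cdot j}\|\le M\sqrt n,\qquad \|\mathbf Q^{1/2}\mathbf X_{\cdot j}\|\le C\sqrt\gamma\,\omega_*+M\sqrt n\le D^{-2}\sqrt{\gamma/2}.\tag{P.9}
$$

*Step 1: the regression errors.* The vector $\varepsilon$ is independent of $\mathbf X$. Hence (N3) applies to the variables $\mathbf X_{\cdot j}^T\mathbf Q^2\varepsilon/(\sigma\|\mathbf Q^2\mathbf X_{\cdot j}\|)$, where $0/0=0$. By (P.9), on $\mathcal E$ and outside an event of probability $\delta$,
$$
\|\mathbf X^T\mathbf Q^2\varepsilon\|_{(S)}\le M\sigma\sqrt{n\ell}.\tag{P.10}
$$

*Step 2: removing one column of $\mathbf E$.* Let $d_l=\mathbf L_{\cdot l}/\|\mathbf L_{\cdot l}\|$. By (A.2), the matrix $\bar{\mathbf L}=(d_1,\dots,d_p)$ has absolute row and column sums at most $D^2$. For a fixed number $t$ define
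$$
\mathbf G_{l,t}=\mathbf X(\mathbf I-d_ld_l^T)\mathbf X^T-t\,\mathbf I,\qquad \mathbf Q_{l,t}=\gamma\mathbf G_{l,t}^{-1},
$$
with $\mathbf Q_{l,t}=0$ if the inverse does not exist. The column $\mathbf E_{\cdot l}$ enters $\mathbf X$ only through $\mathbf E_{\cdot l}\mathbf L_{\cdot l}^T$, which is annihilated by $\mathbf I-d_ld_l^T$. Thus $\mathbf E_{\cdot l}$ is independent of $(\mathbf Q_{l,t},u)$, and the variables
$$
g_l^{(j,t)}=\frac{\mathbf E_{\cdot l}^T\mathbf Q_{l,t}^{\,j}u}{\|\mathbf Q_{l,t}^{\,j}u\|},\qquad j=1,2,
$$
have sub-Gaussian norm at most $M$.

By (P.5), on $\mathcal E$ the shift $\hat t$ takes one of at most two nonrandom values. By (N3), outside an event of probability $4\delta$ we have $\|g^{(j,t)}\|_{(S)}\le M\sqrt\ell$ for $j=1,2$ and both values of $t$. From now on we work on $\mathcal E$ outside this event, take $t=\hat t$ and omit it from the notation.

Let $x_l=\mathbf Xd_l$, so that $\mathbf G_l=\mathbf G-x_lx_l^T$. By (P.9), $x_l^T\mathbf G^{-1}x_l\le1/2$ and $\|\mathbf Qx_l\|\le M\sqrt n$. Hence $\mathbf G_l\succeq\mathbf G/2$, and the Sherman–Morrison formula gives
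$$
\|\mathbf Q_l\|\le2,\qquad \|\mathbf Q_lx_l\|=\frac{\|\mathbf Qx_l\|}{1-x_l^T\mathbf G^{-1}x_l}\le M\sqrt n.\tag{P.11}
$$
Applying the identity $\mathbf Q=\mathbf Q_l-\gamma^{-1}\mathbf Q_lx_lx_l^T\mathbf Q$ once and twice, we obtain
$$
\begin{aligned}
\mathbf Qu&=\mathbf Q_lu-\gamma^{-1}(x_l^T\mathbf Qu)\,\mathbf Q_lx_l,\\
\mathbf Q^2u&=\mathbf Q_l^2u-\gamma^{-1}(x_l^T\mathbf Qu)\,\mathbf Q_l^2x_l-\gamma^{-1}(x_l^T\mathbf Q^2u)\,\mathbf Q_lx_l.
\end{aligned}\tag{P.12}
$$
By (4.1), $|x_l^T\mathbf Qu|\le\|\mathbf Q^{1/2}x_l\|\|\mathbf Q^{1/2}u\|\le C\gamma\omega$. The first line of (P.12), together with (4.1) and (P.11), then shows that $\|\mathbf Q_lu\|+\|\mathbf Q_l^2u\|\le C\sqrt n\,\omega$.

*Step 3: a self-bounding inequality.* For $j=1,2$ put $y^{(j)}=\mathbf X^T\mathbf Q^ju$ and $z^{(j)}=\mathbf E^T\mathbf Q^ju$. Then
$$
x_l^T\mathbf Q^ju=(\bar{\mathbf L}^Ty^{(j)})_l,\qquad y^{(j)}=\mathbf W^T\mathbf Q^ju+\mathbf Lz^{(j)}.
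$$
Multiplying (P.12) by $\mathbf E_{\cdot l}^T$ and using (2.3) and (P.11) gives
$$
|z_l^{(j)}|\le C\sqrt n\,\omega\,|g_l^{(j)}|+\frac{Mn}{\gamma}\sum_{i=1}^j\big|(\bar{\mathbf L}^Ty^{(i)})_l\big|.
$$
Take $\|\cdot\|_{(S)}$-norms and apply (N2) and (P.8). With a constant $M_1$ that depends only on $D$,
$$
\begin{aligned}
\|y^{(1)}\|_{(S)}&\le C\omega\big(\gamma\omega_*+\sqrt{n\ell}\big)+\frac{M_1n}\gamma\|y^{(1)}\|_{(S)},\\
\|y^{(2)}\|_{(S)}&\le C\omega\big(n\omega_*+\sqrt{n\ell}\big)+\frac{M_1n}\gamma\big(\|y^{(1)}\|_{(S)}+\|y^{(2)}\|_{(S)}\big).
\end{aligned}
$$
For $A_0\ge2M_1$ we have $M_1n/\gamma\le1/2$. The first inequality then gives $\|y^{(1)}\|_{(S)}\le C\omega(\gamma\omega_*+\sqrt{n\ell})$. When this is inserted in the second, the factor $n/\gamma$ turns $\gamma\omega_*$ into $n\omega_*$. Hence $\|y^{(2)}\|_{(S)}\le C\omega(n\omega_*+\sqrt{n\ell})$. Together with (P.10), this is (4.3). ∎

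**Proof of Proposition 2.** For $v\in\mathcal K$, (2.3) and (P.4) give
$$
\|\mathbf Rv\|\le\|v\|_1\max_j\|\boldsymbol\Xi''B_j''\|\le M\sqrt n\,\omega_*\|v\|_1\le M\sqrt{c_0n}\,\|v\|.\tag{P.13}
$$
For any $h\in\mathbb R^k$,
$$
\mathbf Xv-\mathbf Th=\boldsymbol\Xi'\boldsymbol\Theta^{1/2}(\mathbf U^Tv-h)+\mathbf Z(v-\mathbf Uh)+\mathbf Rv.
$$
By (2.5) and (P.13), this vector has norm at least $c\sqrt n\|v\|$. The claim follows from (P.7) with $y=\mathbf Xv$. ∎

**Proof of Theorem 3.** We work on the event of Theorem 2. Put
$$
\Delta=\hat\beta-\beta,\qquad u=\boldsymbol\Xi\alpha,\qquad \tilde{\mathbf X}=\mathbf Q\mathbf X/\sqrt n,\qquad \tilde r=\mathbf Q(u+\varepsilon)/\sqrt n.
$$

*Estimation.* For $C_1$ large, (4.2), (4.3) and (5.1) give $\|\tilde{\mathbf X}^T\tilde r\|_{(S)}\le\rho\|\tilde r\|/2$. By (N1),
$$
\tilde r^T\tilde{\mathbf X}\Delta\le\tfrac12\rho\|\tilde r\|\big(\|\Delta\|_1+\sqrt S\|\Delta\|\big).\tag{P.14}
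$$
The definition of $\hat\beta$ and the sparsity of $\beta$ imply
$$
\|\tilde r-\tilde{\mathbf X}\Delta\|\le\|\tilde r\|+\rho\big(2\sqrt S\|\Delta\|-\|\Delta\|_1\big).\tag{P.15}
$$
The left side is at least $\|\tilde r\|-\tilde r^T\tilde{\mathbf X}\Delta/\|\tilde r\|$. With (P.14) this yields $\|\Delta\|_1\le5\sqrt S\|\Delta\|$, that is, $\Delta\in\mathcal K$.

Now drop the term $-\rho\|\Delta\|_1$ in (P.15), square, and use (P.14) again:
$$
\|\tilde{\mathbf X}\Delta\|^2\le10\rho\sqrt S\,\|\tilde r\|\|\Delta\|+4\rho^2S\|\Delta\|^2.
$$
By Proposition 2, $\|\Delta\|\le C\|\tilde{\mathbf X}\Delta\|$. For $c_1$ small, the last term can therefore be absorbed in the left side. With (4.2) we obtain
$$
\|\Delta\|+\|\tilde{\mathbf X}\Delta\|\le C\sqrt S\rho\tau,\qquad \|\Delta\|_1\le CS\rho\tau.\tag{P.16}
$$
Interpolation gives (5.2).

*In-sample prediction.* Let $\mathcal R=\omega^2+\sigma^2(k/n+S\rho^2)$, and note that $S\rho^2\tau^2\le C\mathcal R$. The projection $\hat{\boldsymbol\Pi}$ depends only on $\mathbf X$ and has rank at most $k$ on $\mathcal E$. By (P.3), applied conditionally on $\mathbf X$, outside a further event of probability $\delta$,
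$$
\|\hat{\boldsymbol\Pi}\varepsilon\|^2\le M\sigma^2\{k+\log(2/\delta)\}\le Cn\mathcal R.
$$
By the definition of $\hat{\boldsymbol\Pi}$, $\|(\mathbf I-\hat{\boldsymbol\Pi})y\|\le4\|\mathbf Qy\|$ for all $y$. Since
$$
\hat m-m=\hat{\boldsymbol\Pi}\varepsilon-(\mathbf I-\hat{\boldsymbol\Pi})(u-\mathbf X\Delta),
$$
(4.1) and (P.16) give $\|\hat m-m\|^2\le Cn\mathcal R$.

*Out-of-sample prediction.* Put $w=\mathbf G^{-1}\hat{\boldsymbol\Pi}\hat r$, so that $\hat b=\mathbf X^Tw$. The matrices $\hat{\boldsymbol\Pi}$ and $\mathbf Q$ commute, and $\hat r=u+\varepsilon-\mathbf X\Delta$. Hence
$$
\gamma\|w\|\le\|\mathbf Qu\|+\|\mathbf Q\mathbf X\Delta\|+\|\hat{\boldsymbol\Pi}\varepsilon\|\le C\sqrt{n\mathcal R}.\tag{P.17}
$$
Let $h=\mathbf U^T\hat b=\mathbf T^Tw$. Then $\mathbf Th=\hat{\boldsymbol\Pi}\hat r-\mathbf Hw$, and so $\mathbf X\Delta+\mathbf Th-u=\hat m-m-\mathbf Hw$ has norm at most $C\sqrt{n\mathcal R}$. The same vector equals
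$$
\boldsymbol\Xi'\{\mathbf B'^T(\Delta+\hat b)-\alpha'\}+\mathbf Z(\mathbf Uh+\Delta)+\mathbf R\Delta-\boldsymbol\Xi''\alpha''.
$$
By (2.3), (P.13) and (P.16), the last two terms have norm at most $C\sqrt{n\mathcal R}$. Since $\Delta\in\mathcal K$, (2.5) gives
$$
\|\mathbf B'^T(\Delta+\hat b)-\alpha'\|+\|h\|\le C\sqrt{\mathcal R}.\tag{P.18}
$$

It remains to control the other directions. By (2.4),
$$
\|\mathbf V\|^2\le D^2p+M\gamma_0\le M\gamma_0^2/n,\qquad
\|\mathbf X\mathbf B''\|\le\|\mathbf R\|\|\mathbf B''\|+\|\mathbf Z\mathbf B''\|\le M\gamma_0/\sqrt n.
$$
With (P.17) and (P.18), this yields
$$
\|\hat b\|\le\|h\|+\|\mathbf V^Tw\|\le C\sqrt{\mathcal R},\qquad \|\mathbf B''^T\hat b\|\le\|\mathbf X\mathbf B''\|\|w\|\le C\sqrt{\mathcal R}.
$$
Also $\|\mathbf B''^T\Delta\|\le\|\Delta\|$ by (P.4), and $\|\alpha''\|^2\le3\omega^2$ by (2.2). Therefore
$$
\mathcal L_{\rm out}=\|\mathbf B^T(\Delta+\hat b)-\alpha\|^2+\|\mathbf L^T(\Delta+\hat b)\|^2\le C\mathcal R.\qquad∎
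$$

**Proof of Theorem 4.** Choose disjoint sets of columns $J_1,\dots,J_K$ with $|J_1|=N=\lfloor p/4\rfloor$ and $|J_r|=\lfloor p/(4K)\rfloor$ for $r\ge2$. Let $J_0$ be the set of remaining columns, so that $|J_0|\ge p/2$. Factor $r\ge2$ has loadings $(\theta/|J_r|)^{1/2}$ on $J_r$. Factor 1 has loadings $\pm\nu$ on $J_1$, where $N\nu^2=\theta$ and the signs are independent and uniform. All other loadings vanish.

Every choice of signs gives a loading matrix that is admissible in $\mathcal C$. It thus suffices to bound error probabilities averaged over the signs. Write $\mathbf X_0$ and $\mathbf X_1$ for the columns in $J_0$ and $J_1$.

*Step 1: Fisher information.* Let $f\sim N(0,\mathbf I)$ collect the values of the first factor in $n'\in\{n,n+1\}$ observations. Given $f$, the columns of $\mathbf X_1$ are i.i.d. with law $P_{\nu f}$, where
$$
P_\mu=\tfrac12N(\mu,\mathbf I)+\tfrac12N(-\mu,\mathbf I).
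$$
The density of $P_\mu$ with respect to $N(0,\mathbf I)$ is $e^{-\|\mu\|^2/2}\cosh(\mu^Tx)$. Its Fisher information matrix is therefore
$$
\mathcal I(\mu)=\mathbf I-\mathbb E[xx^T\cosh^{-2}(\mu^Tx)]\preceq\mathbf I.
$$
Since $\cosh^{-2}y\ge1-y^2$ and $\mathbb Exx^T\succeq\mathbf I$, we also have $\mathcal I(\mu)\preceq\mathbb E[(\mu^Tx)^2xx^T]$. Every linear form of $x$ has fourth moment at most three times its squared second moment. By the Cauchy–Schwarz inequality, the last matrix has norm at most $3\|\mu\|^2(1+\|\mu\|^2)^2$. Consequently,
$$
\mathcal I(\mu)\preceq\min\{1,12\|\mu\|^2\}\,\mathbf I.\tag{P.19}
$$
Let $\pi$ be the joint density of $(f,\mathbf X_1)$. The score of the law of $f$ and the scores of the $N$ columns are uncorrelated. Using (P.19), Jensen's inequality, $\nu^2\le8\theta/p$ and $n'\le2n$, we get for each $i$
$$
\mathbb E(\partial_{f_i}\log\pi)^2\le1+\theta\min\{1,12\nu^2n'\}\le1+\min\Big\{\theta,\frac{192\,n\theta^2}{p}\Big\}\le\frac{768}{\phi(\theta)}=:I_0.\tag{P.20}
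$$

*Step 2: proof of (6.1).* By Lemma 4.10 of Massart (2007), there is a set $\mathcal B\subset\{0,1\}^{J_0}$ of vectors with exactly $S$ ones, at pairwise Hamming distance at least $S/2$, such that $\log|\mathcal B|\ge cS\bar\ell$. For $c_2$ small we have $|\mathcal B|\ge16$. Let $\beta$ be uniform on $\kappa\mathcal B$, and let $\alpha=(\alpha_0,0,\dots,0)^T$. Then $Y=\mathbf X_0\beta+\zeta$ with $\zeta=\alpha_0f+\varepsilon$. The columns in $J_2,\dots,J_K$ are independent of all these variables and can be discarded.

Write $H$ for differential entropy. The mutual information between $\beta$ and the data is
$$
H(Y\mid\mathbf X_0,\mathbf X_1)-H(\zeta\mid\mathbf X_1)\le H(\zeta+\mathbf X_0\beta\mid\mathbf X_1)-H(\zeta\mid\mathbf X_1).\tag{P.21}
$$
All elements of $\mathcal B$ have the same norm. Hence $\mathbf X_0\beta\sim N(0,\kappa^2S\,\mathbf I)$, independently of $(\zeta,\mathbf X_1)$.

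For a random vector $\zeta$ with smooth density $\varphi$, let $\mathcal J(\zeta)=\mathbb E\|\nabla\log\varphi(\zeta)\|^2$. We use two classical facts (Stam, 1959). Adding an independent vector does not increase $\mathcal J$. For an independent standard Gaussian $g$, de Bruijn's identity states that $\frac{d}{ds}H(\zeta+\sqrt s\,g)=\frac12\mathcal J(\zeta+\sqrt s\,g)$.

Given $\mathbf X_1$, the law of $\zeta$ is a finite Gaussian mixture, so both facts apply conditionally. By (P.20), the right side of (P.21) is at most
$$
\frac{\kappa^2S}2\,\mathbb E\,\mathcal J(\zeta\mid\mathbf X_1)\le\frac{\kappa^2Sn}{2}\min\Big\{\frac{I_0}{\alpha_0^2},\frac1{\sigma^2}\Big\}\le\frac{768\,\kappa^2Sn}{\bar\tau^2}.
$$
For $\kappa^2=c\,\bar\tau^2\bar\ell/n$ this is at most $\frac14\log|\mathcal B|$. By Fano's inequality, every test among the elements of $\kappa\mathcal B$ then errs with probability at least $1/2$. These elements are at $\ell_q$-distance at least $\kappa(S/2)^{1/q}$ from each other, which proves (6.1).

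*Step 3: proof of (6.2).* It suffices to obtain each of the three terms separately.

For the last term, repeat Step 2 with $\alpha=0$ and fixed signs. The regression functions $\beta^TX_{n+1}$ are then separated in $L^2$ by the Euclidean distances between the vectors $\beta$. The same test gives the bound $c\sigma^2S\bar\ell/n$.

For the second term we may assume $K\ge32$, since otherwise it is dominated by the last term. By the Varshamov–Gilbert bound (Tsybakov, 2009, Lemma 2.9), there are at least $2^{K/8}$ vectors in $\{0,1\}^K$ at pairwise Hamming distance at least $K/8$. Fix the signs, take $\beta=0$, and let $\alpha$ range over these vectors multiplied by $\kappa$, where $\kappa^2=c\min(\alpha_0^2/K,\sigma^2/n)$. Even if the factors are observed, the mutual information is at most $nK\kappa^2/(2\sigma^2)$. The functions $\alpha^T\xi_{n+1}$ are separated in $L^2$ by at least $\kappa\sqrt{K/8}$. Fano's inequality gives the bound $cK\kappa^2$.

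For the first term assume $\alpha_0>0$, and take $\beta=0$, $\alpha=(\alpha_0,0,\dots,0)^T$ and $n'=n+1$. Then $\hat f=\hat m(X_{n+1})/\alpha_0$ is a function of $f_1,\dots,f_n$, of $\mathbf X_1$, and of variables independent of $(f,\mathbf X_1)$. Let $\pi_s$ be the translate of $\pi$ by $s$ in the coordinate $f_{n+1}$. By (P.20), for $s=I_0^{-1/2}$ the total variation distance between $\pi$ and $\pi_s$ is at most
$$
\frac s2\,\mathbb E|\partial_{f_{n+1}}\log\pi|\le\frac12.
$$
The events $\mathcal A=\{|\hat f-f_{n+1}|<s/2\}$ and $\mathcal A'=\{|\hat f-f_{n+1}+s|<s/2\}$ are disjoint, and
$$
\pi(\mathcal A)=\pi_s(\mathcal A')\le\pi(\mathcal A')+\tfrac12\le\tfrac32-\pi(\mathcal A).
$$
Thus $\mathcal A^c$ has probability at least $1/4$. Its conditional probability given the signs and the first $n$ observations is therefore at least $1/8$, with probability at least $1/8$. In that case $\mathcal L_{\rm out}\ge\alpha_0^2s^2/32=c\,\bar\omega^2$. ∎

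**Proof of Corollary 1.** Every model in $\mathcal C$ satisfies (A.1) and (A.2) with $D=2$, and (A.3) holds because $K\le c_3n$. Since $\theta\phi(\theta)\le\theta_0\le2\sqrt{p/n}$,
$$
\omega_*^2\le\frac{8K\theta\phi(\theta)}p\le\frac{16K}{\sqrt{np}}\le\frac{16\,\bar\ell}n.
$$
Take $\delta=1/100$, so that $\ell\le6\bar\ell$. Then (A.4) and (5.1) hold for $C_3$ large and $c_3$ small. The upper bounds follow from Theorem 3, and the lower bounds from Theorem 4. ∎

**Proof of Proposition 3.** Put $\kappa=\min\{1,\sqrt{K\theta/p},\sqrt p/(28n\theta)\}$ and $\kappa'=\kappa/(1+\kappa^2)$. We modify the construction in the proof of Theorem 4 as follows. Fix $j\in J_0$, give predictor $j$ the loading $\pm\kappa$ on the first factor, and choose $\nu$ so that $N\nu^2=\theta-\kappa^2$. Let $\alpha=(\alpha_0,0,\dots,0)^T$, and let $\beta_j=\mp\alpha_0\kappa'$ be the only nonzero entry of $\beta$. This defines two mixtures of models in $\mathcal C$.

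Under either of them, $\mathbf X_{\cdot j}\sim N(0,(1+\kappa^2)\mathbf I)$ and
$$
f=f_\pm=f_0\pm\kappa'\mathbf X_{\cdot j},
$$
where $f_0\sim N(0,(1+\kappa^2)^{-1}\mathbf I)$ is independent of $\mathbf X_{\cdot j}$. Moreover, $Y=\alpha_0f_0+\varepsilon$. Thus $(\mathbf X_{\cdot j},f_0,Y)$ has the same law under both mixtures. Given this triple, the columns of $\mathbf X_1$ are i.i.d. with law $P_{\nu f_\pm}$, and the remaining columns are independent of them with a common law.

Along a smooth path of distributions, the total variation distance is at most half the integral of the square root of the Fisher information. Apply this to the segment from $\nu f_-$ to $\nu f_+$ and use (P.19). The distance between the two mixtures is at most
$$
\frac{\sqrt{12N}}2\,\nu^2\,\mathbb E\big[\|f_+-f_-\|\max(\|f_+\|,\|f_-\|)\big]
\le\frac{\sqrt{12N}}2\cdot\frac\theta N\cdot2\kappa\sqrt n\cdot\sqrt{2n}
\le\frac{14\,\kappa n\theta}{\sqrt p}\le\frac12.
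$$
The two values of $\beta$ are at distance $2\alpha_0\kappa'\ge\alpha_0\kappa$. Hence, under one of the two mixtures, every estimator has error at least $\alpha_0\kappa/2$ with probability at least $1/4$. ∎

## References

Bellec, P. C., Lecué, G. and Tsybakov, A. B. (2018). Slope meets Lasso: Improved oracle bounds and optimality. *Ann. Statist.* **46**.

Belloni, A., Chernozhukov, V. and Wang, L. (2011). Square-root lasso: Pivotal recovery of sparse signals via conic programming. *Biometrika* **98**.

Bickel, P. J., Ritov, Y. and Tsybakov, A. B. (2009). Simultaneous analysis of Lasso and Dantzig selector. *Ann. Statist.* **37**.

Bing, X., Bunea, F., Strimas-Mackey, S. and Wegkamp, M. (2021). Prediction under latent factor regression: Adaptive PCR, interpolating predictors and beyond. *J. Mach. Learn. Res.* **22**.

Bing, X. and Wegkamp, M. (2023). Optimal discriminant analysis in high-dimensional latent factor models. *Ann. Statist.* **51**.

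Cai, T. T. and Zhang, A. (2018). Rate-optimal perturbation bounds for singular subspaces with applications to high-dimensional statistics. *Ann. Statist.* **46**.

Ćevid, D., Bühlmann, P. and Meinshausen, N. (2020). Spectral deconfounding via perturbed sparse linear models. *J. Mach. Learn. Res.* **21**.

Chernozhukov, V., Hansen, C. and Liao, Y. (2017). A lava attack on the recovery of sums of dense and sparse signals. *Ann. Statist.* **45**.

Dicker, L. H. and Foster, D. P. (2013). One-shot learning and big data with $n=2$. *Adv. Neural Inf. Process. Syst.* **26**.

El Karoui, N., Bean, D., Bickel, P. J., Lim, C. and Yu, B. (2013). On robust regression with high-dimensional predictors. *Proc. Natl. Acad. Sci. USA* **110**.

Fan, J., Ke, Y. and Wang, K. (2020). Factor-adjusted regularized model selection. *J. Econometrics* **216**.

Fan, J., Lou, Z. and Yu, M. (2024). Are latent factor regression and sparse regression adequate? *J. Amer. Statist. Assoc.* **119**.

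Guo, Z., Ćevid, D. and Bühlmann, P. (2022). Doubly debiased lasso: High-dimensional inference under hidden confounding. *Ann. Statist.* **50**.

Kneip, A. and Sarda, P. (2011). Factor models and variable selection in high-dimensional regression analysis. *Ann. Statist.* **39** 2410–2447.

Kobak, D., Lomond, J. and Sanchez, B. (2020). The optimal ridge penalty for real-world high-dimensional data can be zero or negative due to the implicit ridge regularization. *J. Mach. Learn. Res.* **21**.

Liaw, C., Mehrabian, A., Plan, Y. and Vershynin, R. (2017). A simple tool for bounding the deviation of random matrices on geometric sets. In *Geometric Aspects of Functional Analysis*, Lecture Notes in Math. **2169**. Springer.

Massart, P. (2007). *Concentration Inequalities and Model Selection*. Springer.

Raskutti, G., Wainwright, M. J. and Yu, B. (2011). Minimax rates of estimation for high-dimensional linear regression over $\ell_q$-balls. *IEEE Trans. Inform. Theory* **57**.

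Rudelson, M. and Vershynin, R. (2013). Hanson–Wright inequality and sub-Gaussian concentration. *Electron. Commun. Probab.* **18**.

Stam, A. J. (1959). Some inequalities satisfied by the quantities of information of Fisher and Shannon. *Information and Control* **2**.

Tsigler, A. and Bartlett, P. L. (2023). Benign overfitting in ridge regression. *J. Mach. Learn. Res.* **24**.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.

Wang, Y. and Shah, R. D. (2025). Latent confounding in high-dimensional nonlinear models. arXiv:2508.06274.

Zhao, P. (2026). De-floored principal component regression: When rank selection alone is insufficient for prediction. arXiv:2607.16638.
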